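# A short proof of the Hryniewicz–Salomão–Wysocki theorem on genus zero global surfaces of section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hryniewicz, Salomão and Wysocki gave sufficient, and generically necessary, conditions for a link of closed Reeb orbits to bound a positive global surface of section of genus zero. We give a short proof of their theorem in full, including degenerate contact forms and the restriction of the linking hypothesis to a finite range of Conley–Zehnder indices. Holomorphic curves are used only to show that closed orbits link positively. An elementary closing argument and an average along the flow then produce the open book.

## 1. Introduction

Let $\alpha$ be a positive contact form on a closed connected oriented 3-manifold $M$, with Reeb field $X$ and flow $\phi^t$. Co-orient $\xi=\ker\alpha$ by $\alpha$. All contact forms below are positive multiples of $\alpha$, and closed orbits may be multiply covered.

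A *global surface of section* is a compact embedded surface bounded by closed orbits, with interior transverse to $X$, that every trajectory meets in forward and backward time. It is co-oriented by $X$, and is *positive* if it orients its boundary along the flow. An open book *supports* $\xi$ if some contact form is positive on the binding and has positive differential on the open pages. It is *planar* if the pages have genus zero.

Let $L=\gamma_1\cup\dots\cup\gamma_n$, $n\ge1$, be a link of simple closed orbits, oriented by the flow, and let $b\in H_2(M,L)$. Each assertion in the theorem below implies $\partial b=[L]$, so we assume this. For a loop $c\subset M\setminus L$ put $\operatorname{lk}(c)=c\cdot b$. The *$b$-framing* of $\gamma_i$ is the framing whose push-off has $\operatorname{lk}=0$. Every Seifert surface in class $b$ induces it.

We write $\mu$ for the Conley–Zehnder index, defined in the degenerate case as in [HSW], and $\rho$ for the rotation number of the linearized flow. A superscript indicates the framing. If $\tau$ is a global symplectic trivialization of $\xi$, let $m_i$ be the winding number of the $b$-framing of $\gamma_i$ measured in $\tau$, and put
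$$C_0=\sum_i\max(m_i+1,0).$$

**Theorem** ([HSW, Theorems 1.8 and 1.11]). *Consider the following assertions.*

- **(i)** *$L$ bounds a positive global surface of section of genus zero in class $b$.*
- **(ii)** *$L$ binds a planar open book supporting $\xi$ whose pages are global surfaces of section in class $b$.*
- **(iii)** *$L$ binds a planar open book supporting $\xi$ with pages in class $b$, and*
  - (a) *$\mu^b(\gamma_i)>0$ for all $i$;*
  - (b) *every closed orbit in $M\setminus L$ has $\operatorname{lk}\neq0$.*
- **(iii$_\tau$)** *There is a global trivialization $\tau$, and* (iii) *holds with* (b) *required only of orbits with $1-2C_0\le\mu^\tau\le1+2C_0$.*

*Each of* (iii) *and* (iii$_\tau$) *implies* (ii), *and* (ii) *implies* (i). *If every $\gamma_i$ with $\rho^b(\gamma_i)=0$ is hyperbolic, which is a $C^\infty$-generic condition, then* (i) *implies* (iii), *and hence* (iii$_\tau$) *for any $\tau$.*

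The version with (iii$_\tau$) is the main theorem of [HSW].

### Previous work

The use of holomorphic curves to construct global surfaces of section goes back to Hofer, Wysocki and Zehnder [HWZ3]. The disk case, with a sharper index condition, is due to Hryniewicz and Salomão [HS1, HS2]. For general flows, the theory of Schwartzman, Sullivan and Fried [Sc, Su, F], in the form given in [H], produces a section from a hypothesis on *all invariant measures*. It was combined with holomorphic curves for dynamically convex flows on $S^3$ in [HSS].

The only proof of the Theorem that I know is the original one. It realizes the pages as holomorphic curves for $\alpha$ itself. This requires Siefring's intersection theory [Si2], Fredholm theory with exponential weights, and several analyses of holomorphic buildings. For degenerate $\alpha$ it also requires a separate compactness theorem, uniform asymptotic estimates and further intersection arguments [HSW, §3.4].

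### What is new

We use holomorphic curves to prove only the following implication:

> If there is no unlinked orbit of period at most $A$ in the relevant index range, then every closed orbit in $M\setminus L$ has $\operatorname{lk}>0$.

For this, one curve through one point of the given orbit is enough. Since $A$ is uniform, the implication passes to degenerate forms by the Arzelà–Ascoli theorem. It also applies to $C^1$-small perturbations of $\alpha$. Such perturbations close up any almost closed orbit segment, so these segments link positively too. An explicit average then gives the open book.

As a result, we need no intersection theory of punctured curves, no exponential weights, no moduli space or holomorphic foliation for $\alpha$, and no holomorphic curve for a degenerate form. There is one compactness lemma. The results we quote on holomorphic curves are stated in §3.1. All of them predate [HSW], and no result of [HSW] or [H] is used.

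Several ideas are borrowed. The cobordism is that of [ACH] and [HSW]. From [HSW] I also take the observation that loops on the curves have $\operatorname{lk}=0$, the device of perturbing while keeping a given orbit, and the walk through the limit building, which Step 3 of Lemma 4 condenses. The averaging in §5 is a form of the classical cross-section argument [Sc, F].

## 2. Preliminaries

The rotation number depends continuously on the linearized flow, and $\rho(\gamma^k)=k\rho(\gamma)$. We use the standard relations
$$\mu\ge 2j+1\iff\rho>j\quad(j\in\mathbb Z),\qquad\qquad \mu=\lfloor\rho\rfloor+\lceil\rho\rceil\ \text{ for nondegenerate orbits.}\tag{1}$$
In particular, (a) says that $\rho^b(\gamma_i)>0$.

Let $c_1(b)$ be the Euler number of $\xi$ on $b$ relative to the $b$-framing. Suppose that $\Sigma$ is a compact embedded surface in class $b$, bounded by $L$, with interior positively transverse to some Reeb field. Then
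$$\chi(\Sigma)=c_1(b).\tag{2}$$
Indeed, projection along the Reeb field identifies $T\Sigma$ with $\xi$ over the interior. Apply Poincaré–Hopf to a vector field that spans $T\Sigma\cap\xi$ and points outward near $L$.

Choose oriented tubular coordinates $(t,z)\in\mathbb R/\mathbb Z\times\mathbb C$ near each $\gamma_i$ that induce the $b$-framing. Represent the class dual to $b$ by a smooth map $\Pi:M\setminus L\to\mathbb R/\mathbb Z$ equal to $\frac1{2\pi}\arg z$ near $L$. Put $\beta=d\Pi$, so that $\operatorname{lk}(c)=\int_c\beta$. The $z$-component of $X$ is $O(|z|)$, so $\beta(X)$ and $X(\log|z|)$ are bounded.

**Lemma 1.** *If $\rho^b(\gamma_i)\ne0$, the coordinates can be chosen so that, near $\gamma_i$, the function $\beta(X)$ has the sign of $\rho^b(\gamma_i)$ and is bounded away from zero. This persists, on a fixed neighbourhood, for vector fields tangent to $L$ and $C^1$-close to $X$.*

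*Proof.* By reflection, assume $\rho=\rho^b(\gamma_i)>0$. Let $\Phi(t)\in SL_2(\mathbb R)$ be the linearized flow in the $b$-framing, with the period scaled to 1. Let $R_\theta$ denote rotation by $\theta$. After a constant change of frame, $\Phi(1)=R_{2\pi\rho}e^B$, where either $B=0$, or $2\rho\in\mathbb Z$ and $B$ is traceless with real eigenvalues $\pm a$.

Conjugating further, we may take $B=\begin{pmatrix}a&-\kappa\\0&-a\end{pmatrix}$, with $\kappa>0$ as large as we like if $a\neq0$, and $|\kappa|$ as small as we like if $a=0$. The flow $e^{tB}$ turns a unit vector $(x,y)$ at the rate $\kappa y^2-2axy$. This is at least $-a^2/\kappa$ in the first case and $-|\kappa|$ in the second. So we can arrange that $\Psi(t)=R_{2\pi\rho t}e^{tB}$ turns all vectors at a positive rate.

The change of frame $\Phi\Psi^{-1}$ is 1-periodic. It has degree zero, because $\Phi$ and $\Psi$ have the same rotation number. In coordinates inducing the new frame, $\beta(X)$ is a positive multiple of the turning rate of $\Psi$, plus $O(|z|)$. A perturbation tangent to $L$ of $C^1$-size $\varepsilon$ changes $\beta(X)$ by $O(\varepsilon)$. ∎

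## 3. Closed orbits link positively

In §§3–4 we assume (iii) or (iii$_\tau$). Let $P$ be a page of the given open book. By (2), $c_1(b)=2-n$. When $\tau$ is given, this reads $\sum(m_i+1)=2$, so $C_0\ge2$.

An **obstruction** for a contact form is a closed orbit in $M\setminus L$ with $\operatorname{lk}=0$ which, in case (iii$_\tau$), also satisfies
$$1-C_0\le\rho^\tau\le C_0 .$$
By (1), these inequalities imply $1-2C_0\le\mu^\tau\le2C_0$. So in either case **$\alpha$ has no obstruction**.

### 3.1. The setting and the quoted results

An almost complex structure on $\mathbb R\times M$ is *cylindrical* for a contact form if it is $\mathbb R$-invariant, sends $\partial_s$ to the Reeb field, and restricts to a compatible complex structure on $\xi$. A *curve* is a nonconstant finite-energy holomorphic punctured sphere in $\mathbb R\times M$. A **leaf** is a curve that has one positive end at each simple orbit $\gamma_i$, has no other ends, and projects to the class $b$. Leaves need not be embedded.

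**(W)** (Wendl [W1, Main Theorem and §3].) After an isotopy of the given planar open book, there are a nondegenerate contact form $\alpha_+$ and a cylindrical $J_+$ with the following properties. The Reeb field is positively transverse to the open pages. Each $\gamma_i$ is an elliptic orbit with $\mu^b=1$. The pages lift to embedded $J_+$-leaves.

Thus for $\alpha_+$ we have $0<\rho^b(\gamma_i)<1$, and all closed orbits in $M\setminus L$ have $\operatorname{lk}>0$. Rescale so that $\alpha_+>\alpha$, and fix
$$A=e^2\int_L\alpha_+.$$
Call a contact form **admissible** if it is smaller than $\alpha_+$ and has each $\gamma_i$ as a closed orbit with $\rho^b>0$. The form $\alpha$ is admissible.

**Proposition 2.** *Let $\alpha_-$ be admissible and nondegenerate, with no obstruction of period at most $A$. Then every closed orbit of $\alpha_-$ in $M\setminus L$ has $\operatorname{lk}>0$.*

The rest of this section proves the proposition. On $W=\mathbb R\times M$ take the symplectic form $d(e^sh\alpha_-)$, where $\partial_sh\ge0$, $h=1$ for $s\le-1$, and $h\alpha_-=\alpha_+$ for $s\ge1$. The surface $Z=\mathbb R\times L$ is symplectic. Choose a cylindrical $J_-$ for $\alpha_-$, and a compatible $J$ that equals $J_\pm$ for $\pm s\ge1$ and makes $Z$ holomorphic. We regard $\beta$ as a form on $W\setminus Z$.

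By Stokes' theorem, every curve has a positive end. A curve whose positive ends are distinct simple orbits is not a multiple cover, so it is somewhere injective. Write $\epsilon_j=\pm1$ for the sign of the $j$-th end of a curve, and $\rho_j,\mu_j$ for the invariants of its asymptotic orbit. The Fredholm index is
$$\operatorname{ind}=2c_1-2+\sum_j(\epsilon_j\mu_j+1),$$
where $c_1$ is the Euler number of $\xi$ over the curve relative to the chosen framings. With the $b$-framing, a $J$-leaf has index $2(2-n)-2+2n=2$. With $\tau$, the term $c_1$ vanishes.

We use the following standard facts.

**(H1) Positivity** [McD, MW]. A curve not contained in a given embedded holomorphic surface meets it in isolated points, each of positive index. A somewhere injective curve that is a $C^\infty_{\rm loc}$-limit of embedded curves is embedded.

**(H2) Asymptotics** [HWZ1, HWZ2, Si1]. Suppose that a curve has an end at an orbit $\gamma$ and is not contained in $\mathbb R\times\gamma$. Then near the puncture it misses $\mathbb R\times\gamma$, and its winding number $w_j$ about $\gamma$ satisfies $\epsilon_jw_j\le\lfloor\epsilon_j\rho_j\rfloor$.

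For an end on $L$, the number $w^b_j$ is the integral of $\beta$ over a loop around the puncture, oriented along the orbit.

**(H3) Winding inequality** [HWZ2, §5]. A $J_\pm$-curve that does not cover a cylinder over a closed orbit satisfies $\sum_j(\epsilon_jw_j^\tau+1)\ge2$.

**(H4) Generic transversality** [D; W2, Lecture 7]. After a generic perturbation of $J$ within $\mathcal U=(-1,1)\times(M\setminus L)$, every somewhere injective $J$-curve meeting $\mathcal U$ has $\operatorname{ind}\ge0$. We fix such a $J$.

**(H5) Deformation** [ACH, Theorem 2.7, with weights so close to zero that they impose no condition]. Consider an embedded $J$-curve of index 2 whose ends are all positive and lie at distinct simple elliptic orbits. The nearby curves form a 2-parameter family of disjoint embedded curves. They therefore fill a neighbourhood of it.

**(H6) SFT compactness** [BEHWZ]. A sequence of $J$-leaves with one marked point has a subsequence converging to a stable holomorphic building of genus zero. It has a $J$-level, possibly with $J_+$-levels above and $J_-$-levels below. Its components are joined along nodes and matching ends in the pattern of a tree. Its unmatched ends and its total homology class are those of the leaves.

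By Stokes' theorem, all orbits in such a building have period at most $A$. The factor $e^2$ comes from comparing the slices $s=\pm1$.

### 3.2. Compactness

**Lemma 3.** *Every $J$-leaf $u$ misses $Z$, and $u^*\beta$ is exact.*

*Proof.* The leaf has no negative end, so it is not contained in $Z$. By (H1) and (H2), it meets $Z$ in finitely many points, and $w^b_i\le\lfloor\rho^b(\gamma_i)\rfloor=0$ at each end. The index of an intersection point is the integral of $u^*\beta$ around it. By Stokes' theorem, these positive indices add up to $\sum w_i^b\le0$. So there are no intersections, and all $w_i^b$ vanish. Loops around the punctures generate the first homology of a punctured sphere, so $u^*\beta$ is exact. ∎

**Lemma 4.** *Let $u_k$ be $J$-leaves through points $(s_k,p_k)$, where $p_k\to p\notin L$ and $s_k\to s_\infty\in[-\infty,\infty)$. If $s_\infty$ is finite, a subsequence converges in $C^\infty_{\rm loc}$ to a $J$-leaf through $(s_\infty,p)$. If $s_\infty=-\infty$, some $J_-$-leaf meets $\mathbb R\times\{p\}$.*

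*Proof.* Mark the given points and take a limit building. Call a component *free* if it is nonconstant and not contained in $Z$.

**Step 1: the ends of free components.** A loop on a free component that avoids $Z$ is, after projection to $M$, a limit of loops on the $u_k$. By Lemma 3, it has $\operatorname{lk}=0$. Applying this to small loops around points and punctures gives three conclusions.

- Free components miss $Z$, by (H1).
- Their ends on $L$ have $w^b=0$. These ends are positive, since a negative one would have $w^b\ge\lceil\rho^b\rceil\ge1$ by (H2).
- Their other ends have $\operatorname{lk}=0$. In particular, these are not orbits of $\alpha_+$.

**Step 2: multiplicities.** A component in $Z$ has the same total multiplicity over $\gamma_i$ at its positive ends as at its negative ends. Sum the signed multiplicities over the building, where matching ends cancel. It follows that the free components together have exactly one end on each $\gamma_i$, and that this end is simple.

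**Step 3: free components have no ends off $L$.** Suppose otherwise. Such an end has $\operatorname{lk}=0$ and period at most $A$, but is not an obstruction. So we are in case (iii$_\tau$), and the end is either *high* ($\rho^\tau>C_0$) or *low* ($\rho^\tau<1-C_0$).

These ends match in pairs, forming the edges of a finite forest whose vertices are the free components. Direct high edges upward and low edges downward. Start with any edge and follow arrows as long as possible. We stop at a component $v$ with $\ell\ge1$ ends off $L$, of which the positive ones are low and the negative ones are high. At each of these ends, by (1),
$$\lfloor\epsilon_j\rho_j^\tau\rfloor\le-C_0,\qquad\text{and}\qquad \mu_j^\tau\ge2C_0+1\ \text{ if }\epsilon_j=-1.$$
The other ends of $v$ lie at distinct simple orbits $\gamma_i$, $i\in S$, and have $w^\tau=m_i$. Note that $\sum_{i\in S}(m_i+1)\le C_0$. There are three cases.

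- *$v$ is a $J_\pm$-curve covering an orbit cylinder.* Then it has both a positive and a negative end, and their rotation numbers have the same sign. But low orbits have $\rho^\tau<0$ and high orbits have $\rho^\tau>0$.
- *$v$ is any other $J_\pm$-curve.* Then (H3) and (H2) give
$$2\le C_0+\ell(1-C_0)\le1 .$$
- *$v$ is in the $J$-level.* By Step 1, its positive ends all lie on $L$, where $\mu^\tau=2m_i+1$, and its $\ell$ other ends are negative. So $v$ is somewhere injective and meets $\mathcal U$. Then (H4) gives
$$0\le\operatorname{ind}v\le-2+2C_0-2C_0\ell<0 .$$

Each case is impossible.

**Step 4: there is exactly one free component.** Let $v$ be free. Its ends are now all positive, at the orbits $\gamma_i$ with $i$ in a nonempty set $S$. Since $v^*\beta$ is exact, the projection of $v$ lifts to the infinite cyclic cover $\mathring P\times\mathbb R$ of $M\setminus L$. There the end at $\gamma_i$ is homologous to the boundary circle $\partial_iP$. Hence $\sum_{i\in S}[\partial_iP]=0$ in $H_1(P)$.

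Since $P$ is connected, $S=\{1,\dots,n\}$. By Step 2, $v$ is the only free component. All other components project to points or into $L$, so $v$ has class $b$ and is a leaf.

Finally, there is only one marked point. By stability and genus zero, every maximal connected union of constant components is therefore attached to at least two distinct nonconstant components. But $v$ is disjoint from all other nonconstant components, since they lie in $Z$. So $v$ carries no node, and no constant component lies outside $Z$.

As $p\notin L$, the marked point lies on $v$. The component $v$ is in the $J$-level if $s_\infty$ is finite, and in a $J_-$-level if $s_\infty=-\infty$. ∎

*Proof of Proposition 2.* Let $V\subset W\setminus Z$ be the union of all embedded $J$-leaves. It is nonempty, because a leaf from (W) can be translated into $\{s\ge1\}$. It is open by (H5). It is closed in $W\setminus Z$ by Lemma 4 and (H1). Hence $V=W\setminus Z$.

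Let $\gamma\subset M\setminus L$ be a closed orbit of $\alpha_-$, and let $p\in\gamma$. Apply Lemma 4 to leaves through $(-k,p)$. This gives a $J_-$-leaf that meets the $J_-$-holomorphic cylinder $\mathbb R\times\gamma$. The ends of the leaf stay away from this cylinder, so their intersection number is $\gamma\cdot b$. By (H1), it is positive. ∎

This is the last use of holomorphic curves.

## 4. Degenerate forms and almost closed orbits

**Lemma 5.** *Let $\alpha'$ be admissible, with Reeb field $X'$. Let $X_k$ be vector fields tangent to $L$ that converge to $X'$ uniformly on $M$ and in $C^1$ near $L$. Suppose that each $X_k$ has a closed orbit $c_k\subset M\setminus L$ of period at most $A$ with $\operatorname{lk}(c_k)=0$. Then a subsequence of the $c_k$ converges to a closed orbit of $X'$ with the same properties.*

*Proof.* Apply Lemma 1 to $\alpha'$. For large $k$ we have $\beta(X_k)>0$ on $N\setminus L$, where $N$ is a fixed neighbourhood of $L$. So $c_k$ is not contained in $N$. By Arzelà–Ascoli, a subsequence converges to a closed orbit of $X'$; its period is positive because $X'$ has no zeros. This orbit is not contained in $L$, hence is disjoint from $L$, and so has $\operatorname{lk}=0$. ∎

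**Proposition 6.** *Proposition 2 holds without the nondegeneracy assumption.*

*Proof.* Let $\alpha'$ be admissible with no obstruction of period at most $A$, and let $\gamma\subset M\setminus L$ be a closed orbit. Choose nondegenerate forms $\alpha_k\to\alpha'$ in $C^\infty$ for which $L\cup\gamma$ still consists of closed orbits.

Such forms exist by a standard argument. First make the finitely many simple orbits in $L\cup\gamma$ nondegenerate, using a conformal factor equal to $1+\varepsilon|z|^2$ near them. Then use the density of nondegenerate forms [HWZ3, Proposition 6.1]. These orbits persist, and a small contact isotopy moves them back.

For large $k$, the form $\alpha_k$ is admissible. It also has no obstruction of period at most $A$: otherwise Lemma 5 and the continuity of $\rho^\tau$ would give one for $\alpha'$. Proposition 2 now gives $\operatorname{lk}(\gamma)>0$. ∎

In particular,
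$$\text{every closed orbit of }\alpha\text{ in }M\setminus L\text{ has }\operatorname{lk}>0.\tag{3}$$
This statement no longer involves indices. We can therefore use perturbations that do not control the linearized flow.

**Lemma 7.** *Every $p\in M\setminus L$ lies in a small open disk $D$, transverse to $X$, such that every nonconstant orbit segment from $D$ to $D$, closed up inside $D$, has $\operatorname{lk}\ge1$.*

*Proof.* Take Darboux coordinates $(t,q)\in\mathbb R\times\mathbb R^2$ centred at $p$, on a box $\{|t|,|q|\le\varepsilon\}$ disjoint from $L$. Thus $\alpha=dt+q_1\,dq_2$, $X=\partial_t$ and $d\alpha=\omega:=dq_1\wedge dq_2$. Put $D_r=\{t=0,\ |q|<r\}$.

Suppose the claim fails for $D_{r_k}$, where $r_k\to0$. Since $\operatorname{lk}$ is additive, some *first-return* segment of $D_{r_k}$, from $(0,x_k)$ to $(0,y_k)$, has $\operatorname{lk}\le0$. This segment meets the box $Q_k=(-\varepsilon,0)\times\{|q|<r_k\}$ only in its final piece $(-\varepsilon,0)\times\{y_k\}$. Replace that piece by
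$$c_k(t)=(t,\zeta_k(t)),\qquad \zeta_k(t)=y_k+\sigma(t)(x_k-y_k),$$
where $\sigma:[-\varepsilon,0]\to[0,1]$ is a fixed smooth function equal to 0 near $-\varepsilon$ and to 1 near $0$. The result is a smooth loop with $\operatorname{lk}\le0$.

We now make this loop a Reeb orbit. Let $\psi$ be a bump function supported in the unit disk and equal to 1 near the origin. Put $a_k(t)=\alpha(\dot c_k(t))$, which tends to 1 in $C^1$, and define
$$f_k(t,q)=1+\psi\Big(\frac{q-\zeta_k(t)}{\delta_k}\Big)\,\frac{\omega\big(\dot\zeta_k(t),\,q-\zeta_k(t)\big)}{a_k(t)} .$$
Here $0<\delta_k\le r_k$ is so small that $f_k-1$ has compact support in $Q_k$. Extend $f_k$ by 1 to $M$. Along $c_k$ we have $f_k=1$ and $df_k=\omega(\dot\zeta_k,\cdot)/a_k$. Hence
$$\iota_{\dot c_k}d(f_k\alpha)=-a_k\,df_k+\omega(\dot\zeta_k,\cdot)=0 .$$
So the loop is a closed Reeb orbit of $f_k\alpha$.

Both $\dot\zeta_k$ and $\ddot\zeta_k$ are $O(r_k)$, and $|q-\zeta_k|\le\delta_k$ on the support of $f_k-1$. Therefore $\|f_k-1\|_{C^1}=O(r_k)$. Consequently the Reeb fields of $f_k\alpha$ converge uniformly to $X$, they equal $X$ near $L$, and $f_k\alpha$ is admissible for large $k$.

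Since $f_k\alpha$ has an orbit with $\operatorname{lk}\le0$, Proposition 6 shows that it has an obstruction of period at most $A$. By Lemma 5, $\alpha$ then has a closed orbit in $M\setminus L$ with $\operatorname{lk}=0$. This contradicts (3). ∎

## 5. The open book

For $x\in M\setminus L$ put
$$F(x,t)=\int_0^t\beta(X)(\phi^sx)\,ds .$$
The next lemma does not assume (iii) or (iii$_\tau$).

**Lemma 8.** *Suppose that all $\rho^b(\gamma_i)>0$, and choose $\beta$ as in Lemma 1. Suppose that $\sup_{t\ge0}F(x,t)=+\infty$ for every $x\in M\setminus L$. Then $L$ binds an open book supporting $\xi$ whose pages are positive global surfaces of section in class $b$. If $c_1(b)\ge2-n$, it is planar.*

*Proof.* We have $|\beta(X)|\le K$ everywhere, and $\beta(X)\ge c>0$ on $N\setminus L$ for a neighbourhood $N$ of $L$.

There is a $T_1$ such that every $x$ has a time $t\in[0,T_1]$ with $F(x,t)>1$. Indeed, $t=2/c$ works for all $x$ close enough to $L$, and the remaining points form a compact set. Concatenating such segments gives
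$$F(x,T)\ge T/T_1-1-KT_1 .$$
Fix $T$ such that $F(\cdot,T)\ge1$. The function $g=\frac1T\int_0^TF(\cdot,t)\,dt$ is smooth and bounded on $M\setminus L$, and
$$Xg=F(\cdot,T)/T-\beta(X).$$

Choose a smooth $\eta_0:\mathbb R\to[0,1]$ equal to 0 on $(-\infty,-2]$ and to 1 on $[-1,\infty)$. For small $\delta>0$, the function $\eta=\eta_0(\delta\log|z|)$ extends by 1 outside $N$. It vanishes near $L$ and satisfies $X\eta=O(\delta)$. Put $\Pi'=\Pi+\eta g$. For small $\delta$,
$$X\Pi'=(1-\eta)\beta(X)+\eta\,F(\cdot,T)/T+g\,X\eta\ \ge\ \tfrac12\min(c,1/T)>0 .$$

Thus $\Pi':M\setminus L\to\mathbb R/\mathbb Z$ is a submersion equal to $\frac1{2\pi}\arg z$ near $L$. It therefore defines an open book with binding $L$. Its pages represent $b$, because $\Pi'$ is homotopic to $\Pi$. The lower bound on $X\Pi'$ shows that they are positive global surfaces of section. The form $\alpha$ itself shows that the open book supports $\xi$.

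The pages are connected, since $M\setminus L$ is connected and $\Pi'$ has degree one on a meridian. They have $n$ boundary components and, by (2), Euler characteristic $c_1(b)$. If $c_1(b)\ge2-n$, their genus is zero. ∎

### Proof of the Theorem

**(iii) or (iii$_\tau$) implies (ii).** We know that $c_1(b)=2-n$, so it suffices to check the hypothesis on $F$ in Lemma 8. If the forward orbit of $x$ eventually stays in $N$, then $F(x,t)\to+\infty$. Otherwise the orbit accumulates at some $p\notin L$, and so crosses the disk $D$ of Lemma 7 infinitely often. By that lemma, the value of $F$ at the $j$-th crossing is at least $j$ minus a constant.

**(ii) implies (i).** A page $P$ is connected, has interior transverse to $X$, and satisfies $\int_Pd\alpha=\int_L\alpha>0$. So it is a positive global surface of section.

**(i) implies (iii), under the stated condition.** Let $\Sigma$ be the section. Up to a bounded error, $F(x,t)$ is the number of times the orbit segment $\phi^{[0,t]}(x)$ crosses $\Sigma$. This is clear if the coordinates and $\Pi$ are chosen with $\Sigma\setminus L=\Pi^{-1}(0)$ as a co-oriented regular level set. Any other choice changes $\Pi$ by a bounded real function. Hence $F$ is bounded below for $t\ge0$, and $F(x,t)\to+\infty$ for every $x$. In particular, (b) holds.

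If $\rho^b(\gamma_i)<0$, then by Lemma 1 the function $F$ takes arbitrarily negative values on orbit segments near $\gamma_i$. This is impossible.

If $\rho^b(\gamma_i)=0$, then $\gamma_i$ is hyperbolic by assumption. One half of its local stable manifold is then a smooth annulus, bounded on one side by $\gamma_i$, that induces the $b$-framing. On this annulus $\beta$ has a bounded primitive. So $F(x,\cdot)$ is bounded along forward orbits in it, which is also impossible.

Thus (a) holds. Since $\Sigma$ has genus zero, (2) gives $c_1(b)=\chi(\Sigma)\ge2-n$, and Lemma 8 provides the planar supporting open book.

Finally, a nondegenerate orbit with rotation number zero is hyperbolic. So the stated condition holds for all nondegenerate forms, and is $C^\infty$-generic. ∎

## References

[ACH] C. Abbas, K. Cieliebak, H. Hofer, *The Weinstein conjecture for planar contact structures in dimension three*, Comment. Math. Helv. 80 (2005); arXiv:math/0409355.

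[BEHWZ] F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki, E. Zehnder, *Compactness results in symplectic field theory*, Geom. Topol. 7 (2003).

[D] D. Dragnev, *Fredholm theory and transversality for noncompact pseudoholomorphic maps in symplectizations*, Comm. Pure Appl. Math. 57 (2004).

[F] D. Fried, *The geometry of cross sections to flows*, Topology 21 (1982).

[H] U. Hryniewicz, *A note on Schwartzman–Fried–Sullivan theory, with an application*, J. Fixed Point Theory Appl. 22 (2020); arXiv:1904.12416.

[HS1] U. Hryniewicz, P. Salomão, *On the existence of disk-like global sections for Reeb flows on the tight 3-sphere*, Duke Math. J. 160 (2011).

[HS2] U. Hryniewicz, P. Salomão, *Elliptic bindings for dynamically convex Reeb flows on the real projective three-space*, Calc. Var. Partial Differential Equations 55 (2016).

[HSS] U. Hryniewicz, P. Salomão, R. Siefring, *Global surfaces of section with positive genus for dynamically convex Reeb flows*, J. Fixed Point Theory Appl. 24 (2022); arXiv:2012.12055.

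[HSW] U. Hryniewicz, P. Salomão, K. Wysocki, *Genus zero global surfaces of section for Reeb flows and a result of Birkhoff*, J. Eur. Math. Soc. 25 (2023); arXiv:1912.01078. Numbering refers to the arXiv version.

[HWZ1] H. Hofer, K. Wysocki, E. Zehnder, *Properties of pseudoholomorphic curves in symplectisations I: Asymptotics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 13 (1996).

[HWZ2] H. Hofer, K. Wysocki, E. Zehnder, *Properties of pseudoholomorphic curves in symplectisations II: Embedding controls and algebraic invariants*, Geom. Funct. Anal. 5 (1995).

[HWZ3] H. Hofer, K. Wysocki, E. Zehnder, *The dynamics on three-dimensional strictly convex energy surfaces*, Ann. of Math. 148 (1998).

[McD] D. McDuff, *The local behaviour of holomorphic curves in almost complex 4-manifolds*, J. Differential Geom. 34 (1991).

[MW] M. Micallef, B. White, *The structure of branch points in minimal surfaces and in pseudoholomorphic curves*, Ann. of Math. 141 (1995).

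[Sc] S. Schwartzman, *Asymptotic cycles*, Ann. of Math. 66 (1957).

[Si1] R. Siefring, *Relative asymptotic behavior of pseudoholomorphic half-cylinders*, Comm. Pure Appl. Math. 61 (2008).

[Si2] R. Siefring, *Intersection theory of punctured pseudoholomorphic curves*, Geom. Topol. 15 (2011).

[Su] D. Sullivan, *Cycles for the dynamical study of foliated manifolds and complex manifolds*, Invent. Math. 36 (1976).

[W1] C. Wendl, *Open book decompositions and stable Hamiltonian structures*, Expo. Math. 28 (2010); arXiv:0808.3220.

[W2] C. Wendl, *Lectures on Symplectic Field Theory*, arXiv:1612.01009.
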